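\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ua}{\mathbf{a}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}
\newcommand{\hl}{\widehat{\lambda}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title[Simultaneous approximation and irrationality exponent]
{The irrationality exponent and simultaneous approximation to a real
number, its square, and its cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

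\begin{abstract}
Let $\xi$ be a transcendental real number with irrationality exponent
$\mu$. We prove that the uniform exponent of simultaneous rational
approximation to $(\xi,\xi^2,\xi^3)$ is at most
$(2+\kappa_0/\mu)^{-1}$, where $\kappa_0\cong 0.79796$, and that it is
at most $5/12\cong 0.4167$ when $\mu=2$. This is smaller than Roy's
bound $0.4245$ whenever $\mu\le 2.24$. It follows that every such
number with $\mu=2$ is approximable with exponent $17/5$ by algebraic
integers of degree at most $4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a real number with $[\bQ(\xi):\bQ]>n$. Its uniform
exponent $\hl_n(\xi)$ is the supremum of the numbers $\lambda$ such
that the system
\[
 |x_0|\le X,\qquad \max_{1\le i\le n}|x_0\xi^i-x_i|\le X^{-\lambda}
\]
has a non-zero integer solution for every large $X$. Davenport and
Schmidt \cite{DS} found upper bounds for this exponent and converted
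them into results of approximation by algebraic integers of degree at
most $n+1$. Their bound for $n=2$ is optimal, by a construction of Roy
\cite{R0}. The optimal bound is unknown for every $n\ge 3$; see
\cite{Ba,PR} for general $n$.

For $n=3$, Davenport and Schmidt obtained $\hl_3(\xi)\le 1/2$. In
\cite{R1}, Roy lowered this to
\[
 \hl_3(\xi)\le \lambda_3
  =\frac12\Big(2+\sqrt5-\sqrt{7+2\sqrt5}\Big)\cong 0.4245,
\]
and he showed in \cite{R2} that $\lambda_3$ is not optimal, by an
argument which yields only a small gain. Badziahin
\cite[Theorem 3]{Ba} took another direction and related $\hl_3(\xi)$
to the quality of the rational approximations to $\xi$ itself. This is
measured by the irrationality exponent $\mu(\xi)\in[2,\infty]$, the
supremum of the numbers $m$ such that $|\xi-p/q|<q^{-m}$ for infinitely
many fractions $p/q$. The case $\mu(\xi)=2$ is of particular interest,
because the Fibonacci continued fractions which settle the case $n=2$
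in \cite{R0} are badly approximable. To our knowledge, no bound below
$0.42$ was available even in that case. We prove the following result,
where
\[
 \kappa_0\cong 0.79796
\]
denotes the positive root of $2T^3+11T^2+10T-16$.

\begin{mainthm}
Let $\xi$ be a real number with $[\bQ(\xi):\bQ]>3$ and irrationality
exponent $\mu$. Let $c,\lambda>0$ be such that the system
\begin{equation}\label{main:eq}
 |x_0|\le X,\qquad \max_{1\le i\le 3}|x_0\xi^i-x_i|\le cX^{-\lambda}
\end{equation}
has a solution in $\bZ^4\setminus\{0\}$ for every large enough $X$.
Then
\[
 \lambda\le \frac{1}{2+\kappa_0/\mu}.
\]
Furthermore, if $\mu=2$, then $\lambda<5/12$.
\end{mainthm}

According to \cite[\S2, Lemma 1]{DS}, if \eqref{main:eq} has no
non-zero integer solution for some arbitrarily large values of $X$,
then $|\xi-\alpha|\ll H(\alpha)^{-1-1/\lambda}$ for infinitely many
algebraic integers $\alpha$ of degree at most $4$. We thus get the
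following statement, to be compared with the exponent $3.3556$ of
\cite{R1}.

\begin{maincor}
Let $\xi$ and $\mu$ be as above, and let $\tau<3+\kappa_0/\mu$. Then
infinitely many algebraic integers $\alpha$ of degree at most $4$
satisfy $|\xi-\alpha|\ll H(\alpha)^{-\tau}$. If $\mu=2$, this holds
with $\tau=17/5$.
\end{maincor}

The theorem improves on $\lambda_3$ for $\mu\le 2.24$. At the other
end, \cite[Lemma 2.2]{R1} gives $\lambda\le\max\{1/3,1/(\mu-1)\}$,
which improves on $\lambda_3$ for $\mu\ge 3.36$. We do not lower the
bound on the whole intermediate range, and we do not determine the
optimal exponent, even for $\mu=2$.

The proof starts from the minimal points and the height estimates of
\cite{R1}. Assuming that $\lambda$ is large in terms of $\mu$, we show
in \S\ref{sec:runs} that the hyperplanes spanned by these points
ultimately follow one of two periodic patterns. Each pattern yields a
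system of linear inequalities (\S\ref{sec:one} and \S\ref{sec:two}),
and an averaging argument reduces that system to the case of geometric
progressions. For both patterns we need the vanishing criterion of
\S\ref{sec:C}. The underlying algebraic relation is due to Roy
\cite[\S4]{R2}, who uses it in the limit case $\lambda=\lambda_3$. We
recast it in terms of heights of subspaces, so that it applies away
from that case.

\section{First considerations}
\label{sec:first}

We fix $\xi$, $\mu$, $c$ and $\lambda$ as in the theorem, and let all
implied constants depend on them. Since $\lambda\le\lambda_3$, we may
assume that $\mu$ is finite. Put
\[
 \theta=\frac{1-\lambda}{\lambda}
 \et
 \kappa=\mu(\theta-1)=\mu\Big(\frac1\lambda-2\Big).
\]
The theorem asserts that $\kappa\ge\kappa_0$, and that $\kappa>4/5$ if
$\mu=2$. So there is nothing to prove if $\kappa>4/5$. As $\mu\ge2$ and
$\lambda\le\lambda_3$, we may therefore assume throughout that
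\begin{equation}\label{standing}
 \kappa\le 0.8 \et 1.35\le\theta\le 1+\kappa/2\le 1.4.
\end{equation}
In particular, $\lambda\ge 5/12>\sqrt2-1$.

For $\ux=(x_0,\dots,x_n)\in\bR^{n+1}$, we write
\[
 \ux^-=(x_0,\dots,x_{n-1}),\quad \ux^+=(x_1,\dots,x_n),\quad
 L(\ux)=\max_{1\le i\le n}|x_0\xi^i-x_i|,
\]
so that $L(\ux)\asymp\|\ux^+-\xi\ux^-\|$, where $\|\ \|$ is the maximum
norm. For $\ux,\uy\in\bR^4$, we set
\[
 C(\ux,\uy)=\big(\det(\ux^-,\ux^+,\uy^-),\,\det(\ux^-,\ux^+,\uy^+)\big).
\]
The height $H(S)$ of a subspace $S$ of $\bR^4$ defined over $\bQ$ is
the norm of the exterior product of a basis of $S\cap\bZ^4$. We use
Schmidt's inequality $H(S\cap T)H(S+T)\ll H(S)H(T)$ (see
\cite[\S3]{R1}).

Let $(\ux_i)_{i\ge1}$ be the sequence of minimal points of
\cite[\S2]{R1}. These are primitive points of $\bZ^4$, the numbers
$X_i=\|\ux_i\|$ increase, the numbers $L_i=L(\ux_i)$ decrease, and
$L_i\ll X_{i+1}^{-\lambda}$. Let $I$ be the set of $i\ge2$ for which
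$\ux_{i-1},\ux_i,\ux_{i+1}$ are linearly independent. We need the
following facts from \cite{R1}.
\begin{itemize}
\item[(a)] A proper subspace of $\bR^4$ defined over $\bQ$ contains
 only finitely many minimal points (Lemma 2.4). So $I$ is infinite.
\item[(b)] The points $\ux_i,\ux_{i+1}$ form a basis of the integer
 points of the plane that they span, and
 $\|\ux_i\wedge\ux_{i+1}\|\asymp X_{i+1}L_i$ (Lemma 3.1).
\item[(c)] For all $i,j$, we have
 $\|C(\ux_i,\ux_j)\|\ll X_jL_i^2+X_iL_iL_j$ and
 $L(C(\ux_i,\ux_j))\ll X_iL_iL_j$ (Lemma 4.1).
\item[(d)] If $i<j$ are consecutive in $I$, then
 $\ux_i\wedge\ux_j=b\,\ux_i\wedge\ux_{i+1}$ for an integer $b$ with
 $|b|\asymp X_j/X_{i+1}$ (Lemma 4.2 and its proof).
\item[(e)] As $\lambda>\sqrt2-1$, the points $C(\ux_i,\ux_{i+1})$ and
 $C(\ux_{i+1},\ux_i)$ are non-zero for all large $i$ (beginning of
 \S5 and Proposition 5.2).
\end{itemize}

\begin{notation}
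Let $\uy_1,\uy_2,\dots$ be the points $\ux_i$ with $i\in I$, in their
natural order. From now on, the index $k$ is always taken to be large.
We put
\[
 W_k=\langle\uy_k,\uy_{k+1}\rangle_\bR
 \et
 U_k=W_{k-1}+W_k=\langle\uy_{k-1},\uy_k,\uy_{k+1}\rangle_\bR.
\]
These spaces have dimensions $2$ and $3$. If $\uy_k=\ux_i$, we define
$\Omega_k=\ux_i\wedge\ux_{i+1}$ and $C_k=C(\ux_i,\ux_{i+1})$. Then
$H(W_k)=\|\Omega_k\|$ and
\[
 \uy_k\wedge\uy_{k+1}=b_k\Omega_k,\qquad C(\uy_k,\uy_{k+1})=b_kC_k
\]
for a non-zero integer $b_k$. We denote by $N_k$ the gcd of the
coordinates of $\uy_k^-\wedge\uy_k^+$, and we set
\begin{gather*}
 q_k=\log\|\uy_k\|,\quad \ell_k=-\log L(\uy_k),\quad s_k=\log|b_k|,\\
 h_k=\log H(W_k),\quad u_k=\log H(U_k),\quad \nu_k=\log N_k.
\end{gather*}
All these numbers are non-negative, and $\ell_k$ increases to infinity.
We write $A\preceq B$ for $A\le B+o(\ell_k)$ as $k\to\infty$.
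\end{notation}

Since $C(\ux,\uy)$ is linear in $\uy$ and vanishes for $\uy=\ux$, it
follows from (e) that $C_k$ and $C(\uy_{k+1},\uy_k)$ are non-zero. In
particular, $\uy_k^-$ and $\uy_k^+$ are linearly independent.

\begin{lemma}\label{lemma:basic}
Up to bounded errors, we have
\begin{gather}
 \ell_{k+1}\le h_k\le\theta\ell_k,\qquad q_{k+1}=h_k+\ell_k+s_k,
 \label{eq:h}\\
 u_k\le h_k-\ell_{k-1}-s_{k-1},
 \label{eq:u}\\
 \log\|\uy_{k+1}\wedge\Omega_{k-1}\|\le h_k+s_k-\ell_{k-1}-s_{k-1}.
 \label{eq:wedge}
\end{gather}
If $U_k\neq U_{k+1}$, we also have, up to bounded errors,
\begin{equation}\label{eq:J}
 h_k\le u_k+u_{k+1}
 \et
 \ell_{k-1}+s_{k-1}\le u_{k+1}\le\theta\ell_{k+1}-\ell_k-s_k.
\end{equation}
\end{lemma}

\begin{proof}
Write $\uy_k=\ux_i$ and $\uy_{k+1}=\ux_j$. By (b), we have
$H(W_k)\asymp X_jL_{j-1}$ and
$H(W_k)\asymp X_{i+1}L_i\ll L_i^{-\theta}$. By (c) and (e), we have
$1\le\|C(\ux_j,\ux_{j-1})\|\ll H(W_k)L_j$. Together with (d), this
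proves \eqref{eq:h}. Schmidt's inequality for $W_{k-1}$ and $W_k$ gives
$q_k+u_k\le h_{k-1}+h_k+O(1)$, which is \eqref{eq:u}. The bound
\eqref{eq:wedge} comes from the usual estimate
\[
 \|\uy_{k-1}\wedge\uy_k\wedge\uy_{k+1}\|
 \ll\|\uy_{k+1}\|L(\uy_k)L(\uy_{k-1}).
\]
If $U_k\neq U_{k+1}$, these spaces have sum $\bR^4$ and intersection
$W_k$. Schmidt's inequality then gives the first part of \eqref{eq:J},
and the second part follows by \eqref{eq:h} and \eqref{eq:u}.
\end{proof}

The next lemma allows us to replace the sequences in a system of linear
inequalities by geometric progressions.

\begin{lemma}\label{lemma:average}
Let $(\ua_n)_{n\ge1}$ be a sequence in $\bR^d$ whose first coordinates
$a_n$ satisfy $0<a_n\le a_{n+1}\ll a_n$ and $\|\ua_n\|\ll a_n$. Then
there exist $G\ge1$ and a point $\ua\in\bR^d$ with first coordinate $1$
such that, for any linear forms $f_0,\dots,f_r$ on $\bR^d$,
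\[
 \sum_{j=0}^rf_j(\ua_{n+j})\le o(a_n)
 \quad\Longrightarrow\quad
 \sum_{j=0}^rG^jf_j(\ua)\le0.
\]
\end{lemma}

\begin{proof}
Put $G=\limsup a_n^{1/n}$ and
$T_m=\sum_{n\ge m}a_nG^{-n}\in(0,\infty]$. If we had
$T_m\le Ma_mG^{-m}$ for some $M>1$ and all large $m$, then $T_m$ would
be finite with $T_{m+1}\le(1-1/M)T_m$, against the definition of $G$.
So, by monotone convergence, for each integer $M\ge2$ there are
$m\ge M$ and $g\in(G,G+1/M)$ such that the finite sum
$\Sigma=\sum_{n\ge m}a_ng^{-n}$ exceeds $Ma_mg^{-m}$. The points
\[
 \ua^{(M)}=\Sigma^{-1}\sum_{n\ge m}g^{-n}\ua_n
\]
form a bounded sequence, and for each fixed $j\ge0$ we have
\[
 \Sigma^{-1}\sum_{n\ge m}g^{-n}\ua_{n+j}=g^j\ua^{(M)}+O(1/M).
\]
Thus any limit point $\ua$ of this sequence has the required property.
\end{proof}

\section{The points $C_k$}
\label{sec:C}

By definition of $\mu$, for each $\epsilon>0$ we have
$L(C)\gg_\epsilon\|C\|^{1-\mu-\epsilon}$ for all non-zero $C\in\bZ^2$.
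So, for non-zero integer points $C$ with $\log\|C\|\ll\ell_k$, we have
\begin{equation}\label{eq:mu}
 -\log L(C)\preceq(\mu-1)\log\|C\|.
\end{equation}
We also note that $\mu(h_k-\ell_k)\preceq\kappa\ell_k$ by \eqref{eq:h},
and that (c) gives
\begin{equation}\label{eq:Ck}
 \log\|C_k\|\preceq h_k-\ell_k
 \et
 \log L(C_k)\preceq q_k-\ell_k-s_k-\ell_{k+1}.
\end{equation}

\begin{lemma}\label{lemma:V}
We have
\begin{align}
 \ell_{k+1}+s_k+h_k&\preceq q_k+0.8\ell_k,\label{eq:V}\\
 \ell_{k+1}+s_k+2\nu_k&\preceq q_k+(\kappa-\theta)\ell_k.\label{eq:Vnu}
\end{align}
\end{lemma}

\begin{proof}
The point $C_k/N_k$ is integral and non-zero. Applying \eqref{eq:mu} to
it, we obtain
\[
 \ell_k+s_k+\ell_{k+1}-q_k+\mu\nu_k\preceq(\mu-1)(h_k-\ell_k).
\]
Adding $h_k-\ell_k$ to both sides gives \eqref{eq:V}. For
\eqref{eq:Vnu}, we bound the right hand side by
$(\mu-1)(\theta-1)\ell_k=(\kappa+1-\theta)\ell_k$.
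\end{proof}

We now look for conditions under which $C_k$ and $C_{k+1}$ are
parallel. The formula
\[
 \ux\circ(\uy\wedge\uz)
 =\big(\det(\uy^-,\ux^+,\uz^-),\,\det(\ux^-,\uy^+,\uz^+)\big)
\]
defines a bilinear map $\bR^4\times\ext^2\bR^4\to\bR^2$ with integer
coefficients, and $\ux\circ(\ux\wedge\uz)=C(\ux,\uz)$.

\begin{lemma}\label{lemma:circ}
Let $\ux,\ux'\in\bR^4$ and $\omega,\omega'\in\ext^2\bR^4$ satisfy
$\ux\wedge\omega=\ux'\wedge\omega'$. Then
\[
 \|\ux\circ\omega-\ux'\circ\omega'\|
 \ll L(\ux)\|\omega\|+L(\ux')\|\omega'\|.
\]
\end{lemma}

\begin{proof}
Put $\Delta=\ux^+-\xi\ux^-$. For any $\uy,\uz\in\bR^4$, we have
\begin{align*}
 \det(\uy^-,\ux^+,\uz^-)
  &=-\xi\det(\ux^-,\uy^-,\uz^-)-\det(\Delta,\uy^-,\uz^-),\\
 \xi\det(\ux^-,\uy^+,\uz^+)
  &=\det(\ux^+,\uy^+,\uz^+)-\det(\Delta,\uy^+,\uz^+).
\end{align*}
In each line, the first determinant on the right is a coordinate of
$\ux\wedge\uy\wedge\uz$. By linearity, we deduce that
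$\ux\circ\omega=\pi(\ux\wedge\omega)+O(L(\ux)\|\omega\|)$ for a linear
map $\pi$ which depends only on $\xi$. The conclusion follows.
\end{proof}

The following criterion is a variant of
\cite[Corollary 4.3 and Proposition 4.4]{R2}. The second half of its
proof is Roy's argument.

\begin{proposition}\label{prop:criterion}
There is a constant $\delta>0$ with the following property. Let
$W\neq W_k$ be a plane with $\uy_k\in W\subset U_{k+1}$, let $\omega$
be a non-zero element of $\ext^2W$ with integer coordinates, and let
$t,t'$ be non-zero integers with
$t\,\uy_{k+1}\wedge\omega=t'\,\uy_{k+2}\wedge\Omega_k$. Suppose that
\begin{equation}\label{eq:small}
 |t|\,L(\uy_{k+1})\|\omega\|<\delta
 \et
 |t'|\,L(\uy_{k+2})H(W_k)<\delta.
\end{equation}
Then $C_{k+1}$ is parallel to $C_k$, and $C(\uy_{k+2},\uy_{k+1})$ is a
multiple of $C(\uy_k,\uw)$ for some $\uw\in W$.
\end{proposition}

\begin{proof}
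Write $\ux,\uy,\uz$ for $\uy_k,\uy_{k+1},\uy_{k+2}$. As $W\neq W_k$,
the plane $W$ is spanned by $\ux$ and a point $\uw=\uz-a\uy$ with
$a\in\bR$. The relation between $t$ and $t'$ then gives
$t\omega=(t'/b_k)\,\uw\wedge\ux$. If $\delta$ is small enough, Lemma
\ref{lemma:circ} shows that the integer point
\[
 t\,\uy\circ\omega-t'\,\uz\circ\Omega_k
 =\frac{t'}{b_k}\big(\uy\circ(\uz\wedge\ux)+\uz\circ(\uy\wedge\ux)
   -aC(\uy,\ux)\big)
\]
has norm less than $1$, and so it vanishes. This means that
\[
 \Phi=\uy^-\wedge\uz^++\uz^-\wedge\uy^+-a\,\uy^-\wedge\uy^+
\]
satisfies $\Phi\wedge\ux^-=\Phi\wedge\ux^+=0$. Hence
$\Phi=-\rho\,\ux^-\wedge\ux^+$ for some $\rho\in\bR$. Taking the
exterior product of this equality with $\uy^\pm$ and with $\uz^\pm$, we
find
\[
 C(\uy,\uz)=\rho\,C(\ux,\uy)
 \et
 C(\uz,\uy)+aC(\uy,\uz)=\rho\,C(\ux,\uz).
\]
The first relation shows that $C_{k+1}$ is parallel to $C_k$. Together,
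they give $C(\uz,\uy)=\rho\,C(\ux,\uw)$.
\end{proof}

\section{A family of hyperplanes in $\bR^4$}
\label{sec:runs}

We call \emph{run} a maximal set of consecutive indices $k$ on which
$U_k$ is constant. By (a), each run has finite length.

\begin{proposition}\label{prop:runs}
Either all but finitely many runs have length $1$, or all but finitely
many runs have length $2$. In the second case, the first index $k$ of a
run satisfies
\begin{equation}\label{eq:ranges}
 0.603\,\ell_k\preceq u_k\preceq0.657\,\ell_k,\quad
 u_{k-1}\preceq0.657\,u_k,\quad h_{k-1}\preceq1.657\,u_k.
\end{equation}
\end{proposition}

\begin{proof}
Let $K_n$ be the value of $u_k$ on the $n$-th run, put
$r_n=K_n/K_{n-1}$, and let $k$ be the first index of the $n$-th run. By
Lemma \ref{lemma:basic}, the number $q_k$, which is
$h_{k-1}+\ell_{k-1}+s_{k-1}+O(1)$, satisfies
\begin{equation}\label{eq:q}
 q_k\preceq K_{n-1}+h_k \et q_k\preceq2.4\,(h_k-K_n).
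\end{equation}
Substituting these bounds into \eqref{eq:V} and using
$h_k\preceq1.4\,\ell_k$, we obtain
\begin{equation}\label{eq:twobounds}
 \ell_{k+1}\preceq K_{n-1}+0.8\,\ell_k
 \et
 \ell_{k+1}+2.4\,K_n\preceq2.76\,\ell_k.
\end{equation}
As $\ell_{k+1}\ge\ell_k$, this gives $0.2\,\ell_k\preceq K_{n-1}$ and
$r_n\le3.7+o(1)$. Applying the former bound to the next run, we also get
$K_n\gg\ell_k$. So errors $o(\ell_k)$ are negligible with respect to
both $K_{n-1}$ and $K_n$.

Suppose that the $n$-th run has length $1$. Then \eqref{eq:J} and
\eqref{eq:h} give
$(12/7)\ell_k\preceq\ell_{k-1}+\ell_k\preceq1.4\,\ell_{k+1}$, thus
$(60/49)\ell_k\preceq\ell_{k+1}$. By \eqref{eq:twobounds}, if $n$ is
large, we have
\begin{equation}\label{eq:short}
 r_n\le\frac{2.76-60/49}{2.4\,(60/49-0.8)}+o(1)<1.51.
\end{equation}

Suppose instead that it has length at least $2$. Then $u_{k+1}=K_n$,
and \eqref{eq:u} gives $K_n+\ell_k\preceq1.4\,\ell_{k+1}$. So
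\eqref{eq:twobounds} yields
\begin{equation}\label{eq:long}
 K_n\preceq1.4\,K_{n-1}+0.12\,\ell_k
 \et
 4.36\,K_n\preceq2.864\,\ell_k.
\end{equation}
Moreover, \eqref{eq:J} applied to the last index of the run gives
$\ell_k\preceq K_{n+1}$. Thus
\begin{equation}\label{eq:growth}
 K_n\preceq0.657\,\ell_k\preceq0.657\,K_{n+1},
\end{equation}
and $r_{n+1}>1.52$ if $n$ is large. By \eqref{eq:short}, the next run
cannot have length $1$. Consequently, either all late runs have length
$1$, or all late runs have length at least $2$.

Assume the latter. By \eqref{eq:long} and \eqref{eq:growth}, we have
$1\le1.4/r_n+0.12\,r_{n+1}+o(1)$. So $r=\limsup r_n$ satisfies
$0.12\,r^2-r+1.4\ge0$. This polynomial is negative on $[1.8,\,3.7]$,
and therefore $r<1.8$. On the other hand, if the $n$-th run has length
at least $3$, then \eqref{eq:J} at its last index gives
$\ell_{k+1}\preceq K_{n+1}$. Then $K_n+\ell_k\preceq1.4\,K_{n+1}$, so
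that
\[
 r_{n+1}\ge(1+1/0.657)/1.4-o(1)>1.8
\]
for large $n$. Hence all late runs have length $2$.

Finally, \eqref{eq:ranges} follows from \eqref{eq:growth}, applied to
the runs $n$ and $n-1$, and from
$\ell_k\preceq h_{k-1}\preceq u_{k-1}+u_k$.
\end{proof}

\section{Runs of length one}
\label{sec:one}

\begin{proposition}\label{prop:one}
The first case of Proposition \ref{prop:runs} does not occur.
\end{proposition}

\begin{proof}
Suppose that $U_k\neq U_{k+1}$ for all large $k$. By \eqref{eq:h} and
\eqref{eq:J}, we have
\begin{equation}\label{eq:lower}
 \frac{60}{49}\ell_k\preceq\ell_{k-1}+\ell_{k-2},\qquad
 \frac{60}{49}\ell_k+\frac57s_k\preceq\ell_{k+1},\qquad
 \frac{545}{343}\ell_k+s_k\preceq\ell_{k+2}.
\end{equation}
Note that $60/49+545/343>2.81$.

We first claim that $C_k$ and $C_{k+1}$ are not parallel when $k$ is
large. Otherwise, both are integer multiples of a primitive point $C$.
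Bounding $\|C\|$ by $\|C_k\|$ and $L(C)$ by $L(C_{k+1})$, we deduce
from \eqref{eq:mu} and \eqref{eq:Ck} that
\[
 \ell_{k+1}+\ell_{k+2}\preceq q_{k+1}+(\mu-1)(h_k-\ell_k)
 \preceq2.8\,\ell_k+s_k,
\]
against \eqref{eq:lower}.

Let $P$ be a linear form with coprime integer coefficients and kernel
$U_{k-1}$, so that $\|P\|=H(U_{k-1})$. We have $P(\uy_k)=0$ and
$P(\uy_{k+1})\neq0$. Let $\omega$ be the contraction of
$\uy_{k+2}\wedge\Omega_k$ by $P$. It is an integral element of
$\ext^2W$, where $W=U_{k-1}\cap U_{k+1}$ is a plane distinct from
$W_k$. Contracting the relation
$\uy_{k+1}\wedge\uy_{k+2}\wedge\Omega_k=0$ by $P$, we find
\[
 \uy_{k+1}\wedge\omega=P(\uy_{k+1})\,\uy_{k+2}\wedge\Omega_k.
\]
So we are in the setting of Proposition \ref{prop:criterion} with $t=1$
and $t'=P(\uy_{k+1})$. By the claim, one of the conditions
\eqref{eq:small} fails.

The contraction of $\uy_k\wedge\uy_{k+1}$ by $P$ is $-t'\uy_k$. Hence
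\[
 \log|t'|\preceq u_{k-1}+h_k+s_k-q_k
 \preceq h_k+s_k-\ell_{k-1}-\ell_{k-2},
\]
and \eqref{eq:lower} gives
$\log|t'|+h_k-\ell_{k+2}\preceq-0.01\,\ell_k$. Thus it is the first
condition that fails, and so $\ell_{k+1}\preceq\log\|\omega\|$. By
\eqref{eq:wedge}, we have
$\log\|\omega\|\preceq u_{k-1}+h_{k+1}+s_{k+1}-\ell_k-s_k$. Using
\eqref{eq:h} and \eqref{eq:u}, we conclude that
\begin{equation}\label{eq:B}
 \ell_{k-2}+s_{k-2}+\ell_k+s_k
 \preceq1.4\,\ell_{k-1}+0.4\,\ell_{k+1}+s_{k+1}.
\end{equation}
On the other hand, \eqref{eq:Vnu} and \eqref{eq:h} give
\begin{equation}\label{eq:Vshort}
 \ell_{k+1}+s_k\preceq(1+\theta)\ell_{k-1}+s_{k-1}+(\kappa-\theta)\ell_k.
\end{equation}

We apply Lemma \ref{lemma:average} to the sequence $(\ell_k,s_k)$. It
provides $G\ge1$ and a point $(1,s)$ with $s\ge0$. From
\eqref{eq:Vshort}, we get $G^2+\theta(G-1)\le\kappa G+1$. By
\eqref{standing}, this implies that $G^2+0.55\,G\le2.35$, and so
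$G<1.285$. From \eqref{eq:B}, we then get
\[
 0.4\,G^3-G^2+1.4\,G-1\ge(1+G^2-G^3)s\ge0.
\]
This is impossible, as the polynomial on the left is increasing on
$\bR$ and is negative at $1.285$.
\end{proof}

\section{Runs of length two}
\label{sec:two}

We now know that all late runs have length $2$. In the rest of the
paper, $k$ denotes the first index of such a run, so that
$U_{k-1}\neq U_k=U_{k+1}\neq U_{k+2}$.

\begin{proposition}\label{prop:two}
For each large such $k$, the points $C_k$ and $C_{k+1}$ are parallel.
Moreover, the points $C(\uy_k,\uy_{k-1})$ are all multiples of one
primitive point $D\in\bZ^2$.
\end{proposition}

\begin{proof}
Let $\Theta$ be the exterior product of a basis of $U_k\cap\bZ^4$, and
define non-zero integers $t$ and $t'$ by
\[
 \uy_{k+2}\wedge\Omega_k=t\,\Theta
 \et
 \uy_{k+1}\wedge\Omega_{k-1}=t'\,\Theta.
\]
We claim that \eqref{eq:small} holds for $W=W_{k-1}$ and
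$\omega=\Omega_{k-1}$. Granting this, Proposition \ref{prop:criterion}
shows that $C_{k+1}$ is parallel to $C_k$, and that
$C(\uy_{k+2},\uy_{k+1})$ is parallel to $C(\uy_k,\uy_{k-1})$. As $k+2$
is the first index of the next run, both assertions follow.

To prove the claim, put $v=h_{k+1}-u_k$. Since $u_{k+1}=u_k$, Lemma
\ref{lemma:basic} gives
\begin{equation}\label{eq:v}
 \ell_k+s_k\preceq v,\qquad
 \frac57(v+u_k)\preceq\ell_{k+1},\qquad
 \frac57(v+s_{k+1}+\ell_{k+1})\preceq\ell_{k+2},
\end{equation}
the last estimate coming from \eqref{eq:J} at the index $k+1$. At that
same index, \eqref{eq:V} yields
\[
 \ell_{k+2}+s_{k+1}+v+u_k\preceq2.4\,\ell_k+s_k+0.8\,\ell_{k+1}.
\]
Eliminating $\ell_{k+2}$ by means of \eqref{eq:v}, we obtain
\[
 v+s_{k+1}\preceq1.4\,\ell_k+s_k-\frac7{12}u_k+\frac1{20}\ell_{k+1}.
\]
By \eqref{eq:wedge}, we have $\log|t|\preceq v+s_{k+1}-\ell_k-s_k$.
Using \eqref{eq:ranges} and \eqref{eq:v}, we deduce that
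\begin{align*}
 \log|t|+h_{k-1}-\ell_{k+1}
 &\preceq0.4\,\ell_k+(1.657-7/12)\,u_k-0.95\,\ell_{k+1}\\
 &\preceq0.396\,u_k-0.278\,\ell_k\preceq-0.01\,\ell_k.
\end{align*}
Similarly, \eqref{eq:wedge} gives
$\log|t'|\preceq h_k+s_k-(5/7)\ell_k-u_k$, while \eqref{eq:v} gives
$(60/49)(\ell_k+s_k)+(25/49)u_k\preceq\ell_{k+2}$. Hence
\[
 \log|t'|+h_k-\ell_{k+2}
 \preceq0.862\,\ell_k-1.51\,u_k\preceq-0.04\,\ell_k.
\]
This proves the claim.
\end{proof}

\begin{corollary}\label{cor:two}
We have
\begin{equation}\label{eq:D}
 q_{k+2}\preceq(2+\kappa)\ell_k+s_k+\nu_{k+2}-\nu_k.
\end{equation}
If $\mu=2$, we also have
\begin{equation}\label{eq:A}
 3\ell_k+\ell_{k+2}+2\nu_k\preceq q_k+q_{k+2}.
\end{equation}
\end{corollary}

\begin{proof}
For $C\in\bZ^2$ and $\ux\in\bZ^4$, write
$C\cdot\ux=C^+\ux^--C^-\ux^+\in\bZ^3$. We have the identity
$C(\ux,\uy)\cdot\uy=-C(\uy,\ux)\cdot\ux$ (see the remark at the end of
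\cite[\S4]{R1}).

Let $C$ be a primitive point parallel to $C_k$ and $C_{k+1}$. Then
$\log\|C\|\preceq h_k-\ell_k-\nu_k$. By the identity and Proposition
\ref{prop:two}, the non-zero integer points $C\cdot\uy_{k+2}$ and
$D\cdot\uy_{k+1}$ are parallel. If $(C,C')$ is a basis of $\bZ^2$, then
\[
 (C\cdot\uy_{k+2})\wedge(C'\cdot\uy_{k+2})
 =\pm\,\uy_{k+2}^-\wedge\uy_{k+2}^+,
\]
so the gcd of the coordinates of $C\cdot\uy_{k+2}$ divides $N_{k+2}$.
As $D$ is fixed, this gives
\[
 \|C\cdot\uy_{k+2}\|\le N_{k+2}\|D\cdot\uy_{k+1}\|
 \ll N_{k+2}\|\uy_{k+1}\|.
\]
Since $C\cdot\ux=(C^+-\xi C^-)\ux^--C^-(\ux^+-\xi\ux^-)$ and
$\|C\|L(\uy_{k+2})\ll1$, we deduce that
$L(C)\|\uy_{k+2}\|\ll N_{k+2}\|\uy_{k+1}\|$. Then \eqref{eq:mu} yields
\[
 q_{k+2}-q_{k+1}-\nu_{k+2}\preceq(\mu-1)(h_k-\ell_k-\nu_k).
\]
Substituting $q_{k+1}=h_k+\ell_k+s_k+O(1)$, we obtain \eqref{eq:D}.

Now consider $A=C(\uy_k,\uy_{k+2})$. The point $\uy_{k+2}$ lies in
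$U_k$ but not in $W_k$, so it is a linear combination of
$\uy_{k-1},\uy_k,\uy_{k+1}$ with a non-zero coefficient of
$\uy_{k-1}$. Thus $A=aC_k+bD$ with $a,b\in\bR$ and $b\neq0$. If $A=0$,
then $C_k$ is a non-zero integer multiple of $D$, and
$L(C_k)\ge L(D)>0$. However, \eqref{eq:Ck}, \eqref{eq:q} and
\eqref{eq:ranges} give
\[
 \log L(C_k)\preceq u_{k-1}+h_k-2\ell_k\preceq-0.1\,\ell_k.
\]
So $A\neq0$ for large $k$. By (c), we have
$\log\|A\|\preceq q_{k+2}-2\ell_k$ and
$\log L(A)\preceq q_k-\ell_k-\ell_{k+2}$. For $\mu=2$, the estimate
\eqref{eq:mu} applied to the integer point $A/N_k$ gives \eqref{eq:A}.
\end{proof}

\section{Proof of the theorem}
\label{sec:proof}

We apply Lemma \ref{lemma:average} to the sequence of points
\[
 (\ell_k,\ \ell_{k+1},\ h_{k+1},\ q_{k+2},\ u_k,\ s_k,\ \nu_k),
\]
where $k$ goes through the first indices of the late runs, so that $k$
increases by $2$ at each step. We obtain a number $G\ge1$ and a point
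$(1,\ell,h,q,u,s,\nu)$ with non-negative coordinates. Put $z=1/G$. At
the index $k+1$, Lemma \ref{lemma:basic} gives
\[
 h\le\theta\ell,\qquad h+\ell\le q,\qquad 1+s+u\le h\le(1+G)u.
\]
The last two inequalities imply that $h\ge(1+z)(1+s)$. So
$\ell\ge(1+z)/\theta$ and, by \eqref{eq:D},
\begin{equation}\label{eq:I}
 (1+1/\theta)(1+z)(1+s)\le q\le2+\kappa+s+(1/z-1)\nu.
\end{equation}
From \eqref{eq:Vnu}, we get $\ell+s+2\nu\le zq+\kappa-\theta$.
Inserting the above lower bound for $\ell$ and upper bound for $q$, we
find
\begin{equation}\label{eq:II}
 (1+z)\nu\le(2+\kappa-1/\theta)(z-z_0)
 \quad\text{where}\quad
 z_0=\frac{\theta+1/\theta-\kappa}{2+\kappa-1/\theta}.
\end{equation}

By \eqref{standing}, we have $2+\kappa-1/\theta<2.1$ and $z_0>0.6$.
Since $\nu\ge0$, it follows from \eqref{eq:II} that $z\ge z_0$, and
then that
\[
 (1/z-1)\nu\le\frac23\cdot\frac{2.1}{1.6}\,(z-z_0)\le z-z_0.
\]
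So \eqref{eq:I} yields $(1+1/\theta)(1+z_0)\le2+\kappa$, which amounts
to
\[
 \theta+3+\frac{4+\kappa}{\theta}\le(2+\kappa)^2.
\]
The left hand side is a decreasing function of $\theta$ on $(0,2]$, so
we may replace $\theta$ by its upper bound $1+\kappa/2$. This gives
$2\kappa^3+11\kappa^2+10\kappa-16\ge0$. Thus $\kappa\ge\kappa_0$, which
proves the first assertion of the theorem.

It remains to reach a contradiction when $\mu=2$ and $\lambda\ge5/12$.
The hypothesis of the theorem is preserved when $\lambda$ decreases, so
we may assume that $\lambda=5/12$. Then $\theta=7/5$, $\kappa=4/5$ and
$z\ge z_0=46/73$. Write $z=19/30+\zeta$. Since $(5/7)(1+z)\ge1$, the
inequalities \eqref{eq:I} and \eqref{eq:II} give
\begin{equation}\label{eq:III}
 \frac{12}{7}\zeta+(1+z)s\le(1/z-1)\nu
 \et
 (1+z)\nu\le\frac{73}{35}\zeta+\frac1{150}.
\end{equation}
By \eqref{eq:A}, we also have $3+1/z+2\nu\le(1+z)q$. We insert here the
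upper bound for $q$ from \eqref{eq:I}, and then the upper bound for
$(1+z)s$ from \eqref{eq:III}. The result is
\[
 (3+z-2/z)\nu\le2.8\,(1+z)-3-\frac1z-\frac{12}7\zeta.
\]
The left hand side is non-negative because $z\ge46/73$. The right hand
side is a concave function of $\zeta$, with value $-8/1425<-0.0056$ and
derivative $3.578\ldots$ at $\zeta=0$. Hence $\zeta>0$. Then
$3+z-2/z>0.475$, and we obtain
\begin{equation}\label{eq:IV}
 0.475\,\nu\le3.58\,\zeta-0.0056.
\end{equation}
As $\zeta>0$, we have $1/z-1<11/19$, and the first part of
\eqref{eq:III} gives $\nu\ge2.96\,\zeta$. With \eqref{eq:IV}, this
implies that $2.174\,\zeta\ge0.0056$, so $\zeta>1/400$. With the second
part of \eqref{eq:III}, where $1+z>49/30$, it implies that
$2.74\,\zeta\le1/150$, so $\zeta<1/400$. This contradiction completes
the proof.

\end{document}
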